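\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\qn}[1]{\lVert #1\rVert_N}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Simplicial homology of free commutative Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which summands vanish in the Hodge decomposition of the simplicial homology of $\ell^1(\Z_+^\infty)$. The Harrison summand vanishes in every degree $n\geq2$, which answers a question of Choi. All the other summands in these degrees are non-Hausdorff, so the Hochschild--Kostant--Rosenberg theorem fails for this algebra. The vanishing result extends the Kalton--Roberts theorem on nearly additive set functions to all degrees. We use it to show that the Harrison homology of every unital commutative convolution algebra is given by the derived functors of K\"ahler differentials.
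\end{abstract}

\section{Introduction}

The homology of commutative algebras in characteristic zero rests on one calculation. By the Hochschild--Kostant--Rosenberg theorem, the simplicial homology of a polynomial ring, in any number of variables, consists of differential forms. In particular its Harrison homology vanishes in degrees $2$ and above. Every commutative algebra can be resolved by polynomial rings, and in this way Harrison homology is identified with the derived functors of K\"ahler differentials \cite{Qu}.

For Banach algebras, simplicial homology has mostly been computed one class at a time. There are results for the $\ell^1$-algebras of semilattices \cite{Ch1}, strong semilattices \cite{Ch2} and bands \cite{CGW}, and for $\ell^1(\Z_+)$ and $\ell^1(\Z_+^k)$ \cite{GJW,GLW}. A general theory needs the free object on infinitely many generators. This is the algebra $\ell^1(\Z_+^\infty)$, also known as the algebra of absolutely convergent Dirichlet series. The results for $\ell^1(\Z_+^k)$ do not give estimates independent of $k$. Choi \cite[\S4]{Ch3} identified the resulting gap: does the vanishing theorem for Harrison groups hold for $\ell^1(\Z_+^\infty)$? The question has to be read for simplicial coefficients, since $H^2(\ell^1(\Z_+),\ell^1(\Z_+))\ne0$ by \cite{DD}.

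In this article we show that it does hold, and that the rest of the algebraic picture breaks down: every other Hodge summand in degrees $2$ and above is non-Hausdorff (Theorem \ref{t:main}). As an application we obtain Quillen's comparison theorem for all unital commutative Banach algebras which are $L^1$-spaces (Theorem \ref{t:quillen}). Combining our estimates with the disintegration theorem of \cite{Ch2}, we also get vanishing for strong semilattices of positive cones.

The analytic content of the problem is visible in the lowest degree. Kalton and Roberts \cite{KR} proved that a nearly additive function on an algebra of sets is uniformly close to an additive one; see \cite{HK} for a recent bound on the constant. Their theorem amounts to the statement that the first simplicial homology group of $\ell^1(\Z_+^\infty)$ is Hausdorff. What is needed, then, is a Kalton--Roberts theorem in every degree (Theorems \ref{t:fill} and \ref{t:KR}).

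Our proof treats a chain as a difference of two random simplices, and lets a product of free groups act on independent copies of them. A spectral gap argument in $L^1$ shows that the homology of this action vanishes in low degrees. We then build fillings by the method of acyclic models, whose use in this subject we take from \cite{Ch1,Ch2}. Unlike the splitting maps in those papers, our fillings are necessarily nonlinear.

Two other ingredients have precedents. Bader and Sauer \cite{BS} derived $\ell^1$ filling estimates from the vanishing of cohomology with $L^1$ coefficients, and vanishing below the rank for $L^p$ coefficients is proved in \cite{BBBS}. Section \ref{s:gap} gives a direct proof of a statement of this type for products of free groups. Our non-vanishing argument uses the function $x\log|x|$ of Ribe \cite{Ri} and Kalton--Peck \cite{KP}. Its lowest case is a finite version of the existence of non-trivial twisted sums of $\ell^1$ and $c_0$ \cite{CC}, and the idea of iterating such maps goes back at least to \cite{CCCFG}.

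We use standard homological algebra, including the homology of groups, as in \cite{We}. For the Hodge decomposition see \cite{GS} and \cite[\S4.5]{Lo}, and for its Banach version see \cite{Ch3}.

\section{Definitions and preliminaries}

For a Banach algebra $A$, let $C_n(A,A)=A^{\ptp(n+1)}$, with the Hochschild face maps $\partial_i$ and boundary $d=\sum_i(-1)^i\partial_i$. The homology of this complex is the \emph{simplicial homology} $H_n(A,A)$. The dual complex, with coboundary $\delta$, computes the \emph{simplicial cohomology} $H^n(A,A')$. We call $w$ a \emph{filling} of $z$ if $dw=z$.

We recall three consequences of the open mapping and closed range theorems. For a complex of Banach spaces, $H_n$ is Hausdorff if and only if $H^{n+1}$ of the dual complex is Hausdorff. The dual of an exact complex is exact. If a bounded chain map induces isomorphisms on homology, then these are topological isomorphisms, and the adjoint map induces isomorphisms on cohomology.

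\subsection*{The Hodge decomposition}
For $n\geq1$ the Eulerian idempotents $e^{(1)},\dots,e^{(n)}\in\Q[S_n]$ are orthogonal and sum to $1$. We put $e^{(i)}=0$ in degrees $n<i$. They act on the Hochschild chains of a commutative algebra, with symmetric coefficients, by permuting the last $n$ tensor factors. A chain fixed by $e^{(i)}$ has \emph{weight} $i$. We need the following facts:
\begin{itemize}
\item each $e^{(i)}$ commutes with $d$;
\item in degree $n$, the idempotent $e^{(n)}$ is the antisymmetriser;
\item weights add under the shuffle product.
\end{itemize}
For commutative $A$ we thus have summands $H_n^{(i)}(A,A)$ and $H^n_{(i)}(A,A')$, where $1\le i\le n$. Those of weight $1$ are the \emph{Harrison} groups. For a polynomial ring, only the summands with $i=n$ are non-zero.

The next lemma is the usual normalisation, with norms recorded.

\begin{lemma}\label{l:moore}
Let $z$ be an $n$-cycle in a simplicial vector space, $n\geq1$. Then $z=z'+dy$, where $\partial_iz'=0$ for all $i$. If the spaces are normed and the faces and degeneracies are contractive, we can arrange that $\norm{z'},\norm y\le2^n\norm z$.
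\end{lemma}

\begin{proof}
Suppose $i<n$ and $\partial_jz=0$ for $j<i$. The simplicial identities give $s_i\partial_iz=(-1)^id(s_iz)$, and show that the cycle $z-s_i\partial_iz$ is killed by $\partial_0,\dots,\partial_i$. Make this replacement for $i=0,\dots,n-1$. The resulting cycle is killed by all faces except possibly $\partial_n$, and hence by $\partial_n$ too. Each step at most doubles the norm.
\end{proof}

\subsection*{Order intervals}
The nerve $BV$ of an abelian group $V$ has $n$-simplices $(v_1,\dots,v_n)\in V^n$. The face $\partial_0$ deletes $v_1$, the face $\partial_n$ deletes $v_n$, and the other faces add adjacent entries. Its chain complex is the Hochschild complex of the group algebra with trivial coefficients, so it has a Hodge decomposition. Moreover $H_n(BV;\Q)=\Lambda^n_\Q(V\otimes\Q)$, and this space is spanned by the classes of antisymmetrised simplices.

\begin{defn}
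Let $V$ be a lattice-ordered abelian group with a strong unit $u$, so that each $v\in V$ satisfies $-ku\le v\le ku$ for some $k$. We denote by $T(V,u)$ the simplicial subset of $BV$ given by
\[ v_1,\dots,v_n\geq0,\qquad v_1+\dots+v_n\le u. \]
\end{defn}

This subset is stable under permutations, so the $e^{(i)}$ act on its chains.

\begin{lemma}\label{l:interval}
The inclusion $T(V,u)\subseteq BV$ induces isomorphisms on homology. Hence the weight $i$ part of $\Q[T(V,u)]$ has homology only in degree $i$. There the map $(v_1,\dots,v_i)\mapsto v_1\wedge\dots\wedge v_i$ identifies its homology with $\Lambda^i_\Q(V\otimes\Q)$.
\end{lemma}

\begin{proof}
Let $\widetilde T$ be the simplicial set of tuples $(v_0,\dots,v_n)$ with $v_0\le\dots\le v_n\le v_0+u$. The group $V$ acts freely on $\widetilde T$ by translation, with quotient $T(V,u)$. It suffices to show that $\widetilde T$ is acyclic, since its chain complex is then a free resolution contained in the homogeneous bar resolution.

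For $k\in\Z$ put $f_k(v)=\inf(v,ku)$. This defines a simplicial self-map of $\widetilde T$. For every simplex we have $f_{k+1}(v_n)\le f_{k+1}(v_0+u)=f_k(v_0)+u$. Therefore the tuples
\[ (f_kv_0,\dots,f_kv_j,f_{k+1}v_j,\dots,f_{k+1}v_n) \]
lie in $\widetilde T$, and they give a homotopy from $f_k$ to $f_{k+1}$. On any finite set of simplices, $f_k$ is the identity and $f_{-k}$ is constant once $k$ is large. So $\widetilde T$ is acyclic.
\end{proof}

Let $I$ be a finite set and let $t\in\Z^I$ have all its coordinates positive. We write $T(t)=T(\Z^I,t)$. We write $C_n(t)$ for the real vector space on the finite set $T_n(t)$, with the $\ell^1$-norm. Real simplices can be turned into integer ones by random rounding.

\begin{lemma}\label{l:round}
There is a chain map $\rho:\R[T(\R^I,t)]\to C_*(t)$ which fixes the simplices of $T(t)$, and which sends each simplex to a probability vector that is a Borel function of the simplex. The barycentre of $\rho(v)$ is $v$.
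\end{lemma}

\begin{proof}
Given $v=(v_1,\dots,v_n)$, put $\sigma_j=v_1+\dots+v_j$ and $\sigma_0=0$. Choose $\theta$ uniformly in $[0,1)^I$, and let $\rho(v)$ be the law of $(a_1,\dots,a_n)$, where
\[ a_j=\lfloor\theta+\sigma_j\rfloor-\lfloor\theta+\sigma_{j-1}\rfloor. \]
Then $a_j\geq0$ and $\sum_ja_j=\lfloor\theta+\sigma_n\rfloor\le t$. For each fixed $\theta$ the construction commutes with $\partial_1,\dots,\partial_n$. It commutes with $\partial_0$ in law, because the fractional part of $\theta+v_1$ is again uniform. The other assertions are immediate.
\end{proof}

\section{Hochschild homology for $\ell^1(\Z_+^\infty)$}

Let $F$ be a free commutative monoid, written additively, and let $A=\ell^1(F)$. The countably infinite rank case is $\ell^1(\Z_+^\infty)$. We have $C_n(A,A)=\ell^1(F^{n+1})$, and the face maps preserve the sum $t$ of a tuple $(a_0,\dots,a_n)$. Regard $t$ as a function on its finite support. Forgetting $a_0$ identifies the tuples having sum $t$ with $T_n(t)$. Thus
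\begin{equation}\label{eq:sum}
C_*(A,A)\text{ is the $\ell^1$-sum, over $t\in F$, of the complexified }C_*(t),
\end{equation}
and this identification respects weights.

\subsection*{Statement of the main theorem}

\begin{thm}\label{t:main}
Let $F$ be a free commutative monoid and let $A=\ell^1(F)$.
\begin{enumerate}
\item[(a)] $H_1(A,A)$ is a Banach space, isomorphic to the $\ell^1$-sum over $t\in F$ of the spaces $\ell^\infty(\supp t)$.
\item[(b)] $H_n^{(1)}(A,A)=0$ and $H^n_{(1)}(A,A')=0$ for all $n\geq2$.
\item[(c)] If $F$ has infinite rank, then $H_n^{(i)}(A,A)$ is non-Hausdorff whenever $2\le i\le n$, and $H^n_{(i)}(A,A')$ is non-Hausdorff whenever $2\le i<n$.
\end{enumerate}
\end{thm}

In particular, the simplicial cohomology of $\ell^1(\Z_+^\infty)$ in degree $n$ reduces to its alternating part if and only if $n\le2$.

Part (c) is proved in Section \ref{s:other}. Parts (a) and (b) follow from a quantitative statement. Define a contraction $\beta:C_1(t)\to\ell^\infty(I)$ on simplices by $\beta(a)=(a_x/t_x)_{x\in I}$. Note that $\beta$ vanishes on boundaries and that every $1$-chain is a cycle.

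\begin{thm}[Filling theorem]\label{t:fill}
For each $n\geq1$ there is a constant $K_n$, independent of $I$ and $t$, with the following property. Let $z\in C_n(t)$ be a cycle, and if $n=1$ suppose that $\beta z=0$. Then $e^{(1)}z$ has a filling $w\in C_{n+1}(t)$ with $\norm w\le K_n\norm z$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}(a) and (b), using Theorem \ref{t:fill}]
If $y\in[0,1]^I$, then $\rho(ty)$ has norm $1$ and $\beta\rho(ty)=y$. So the maps $\beta$ combine to give a bounded surjection from $C_1(A,A)$ onto the $\ell^1$-sum in (a).

Let $z$ be an element of its kernel, or a weight $1$ cycle of degree at least $2$. Apply Theorem \ref{t:fill} to the real and imaginary parts of each component of $z$ in \eqref{eq:sum}. The fillings are summable, so $z$ is a boundary. This proves (a), and shows that
\[ \dots\to e^{(1)}C_3(A,A)\to e^{(1)}C_2(A,A)\to C_1(A,A)\to H_1(A,A)\to0 \]
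is an exact complex of Banach spaces. Its dual is also exact, and (b) follows.
\end{proof}

\begin{rem}
In infinite rank this complex has no bounded linear splitting. Such a splitting would embed $H_1(A,A)$ in an $\ell^1$-space. This is impossible, since $H_1(A,A)$ contains the spaces $\ell^\infty_N$ uniformly and $\ell^1$ has finite cotype.
\end{rem}

\subsection*{Approximate cocycles on Boolean algebras}
If $t$ is the constant function $1$ on a finite set $J$, we write $C_*(J)$ for $C_*(t)$. Its simplices are tuples of pairwise disjoint subsets of $J$, and the inner faces take unions. The same definition gives a complex of finitely supported chains for any Boolean algebra.

\begin{thm}\label{t:KR}
Let $f$ be a real function on the $n$-tuples of pairwise disjoint elements of a Boolean algebra. Suppose that $f\circ e^{(1)}=f$ and $|\delta f|\le1$. Then there is a cocycle $g$ with $|f-g|\le K_n$. If $n\geq2$, then $g$ is a coboundary.
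\end{thm}

\begin{proof}
If $n\geq2$, let $Z$ be the space of finitely supported $n$-cycles. If $n=1$, let $Z$ consist of the chains $\sum_jc_j(B_j)$ with $\sum_jc_j1_{B_j}=0$. Each $z\in Z$ is supported on a finite subalgebra, so Theorem \ref{t:fill} gives
\[ |f(z)|=|f(e^{(1)}z)|=|\delta f(w)|\le K_n\norm z. \]
By the Hahn--Banach theorem, $f|_Z$ extends to a cochain $f_0$ with $|f_0|\le K_n$. The cochain $g=f-f_0$ vanishes on $Z$, which contains the boundaries. If $n\geq2$ it vanishes on all cycles, and so factors through $d$.
\end{proof}

The case $n=1$ is the Kalton--Roberts theorem. The case $n=2$ says that if $f$ is symmetric and
\[ |f(B,C)-f(A\cup B,C)+f(A,B\cup C)-f(A,B)|\le1 \]
for all disjoint $A,B,C$, then there is a set function $u$ such that $f(A,B)$ is within $K_2$ of $u(A)+u(B)-u(A\cup B)$ for all disjoint $A,B$.

\section{Spectral gaps in $L^1$}\label{s:gap}

In this section all functions are real. Automorphisms of a probability space $X$ preserve the measure and act on functions in the usual way. For $\phi\in L^1(X)^q$ we put $|\phi|=\sum_j|\phi_j|$ and $\norm\phi=\int|\phi|$. We identify $\R^q$ with the constant tuples, and set $\lambda=\sqrt3/2$.

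The first lemma says that a spectral gap passes from $L^2$ to certain quotients of $L^1$.

\begin{lemma}\label{l:gap}
Let $S$ be a finite symmetric set of automorphisms of $X$, containing the identity. Let $D:L^1(X)^p\to L^1(X)^q$ be a matrix with entries of the form $s-1$, where $s\in S$. Put $N=\operatorname{im}D+\R^q$, and write $\qn\phi$ for the distance from $\phi$ to $N$. Assume the following.
\begin{enumerate}
\item[(i)] Each $\psi\in N$ can be written as $Du+c$, with $c\in\R^q$ and $\norm u\le\kappa\norm\psi$.
\item[(ii)] $a$ and $b$ are automorphisms commuting with $S$, and $M=\frac14(a+a^{-1}+b+b^{-1})$ has norm at most $\lambda$ on the mean zero subspace of $L^2(X)$.
\end{enumerate}
Then there is a constant $C$, depending only on $|S|$, $q$ and $\kappa$, such that
\[ \qn\phi\le C\bigl(\qn{a\phi-\phi}+\qn{b\phi-\phi}\bigr)\qquad(\phi\in L^1(X)^q). \]
\end{lemma}

\begin{proof}
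Put $\ell=\log(2|S|)$. Choose $L$, then $R$, then an integer $m$, so large that
\begin{equation}\label{eq:choice}
4\exp(-L)+\frac{6q\kappa\ell}{L}+\exp(L)\Bigl(\frac8{\sqrt R}+4\lambda^m\Bigr)+qR\lambda^m<\frac15.
\end{equation}
We show that $C=10m$ works. The seminorm $\qn\cdot$ is invariant under $a$ and $b$. After changing $\phi$ modulo $N$ and scaling, we may assume that $\norm\phi=1$ and $\qn\phi\geq\frac12$. Suppose, for a contradiction, that $\qn{a\phi-\phi}+\qn{b\phi-\phi}<1/(10m)$. Then
\begin{equation}\label{eq:almost}
\qn{g\phi-\phi}<\tfrac1{10}\quad\text{for every word $g$ of length at most $m$ in $a^{\pm1},b^{\pm1}$.}
\end{equation}

\emph{A slowly varying majorant.} Let $M_S$ be the average of the elements of $S$, and put
\[ w=\sum_{k\geq0}2^{-k}M_S^k(|\phi|+1). \]
Then $w\geq|\phi|+1$, $\int w=4$ and $M_Sw\le2w$. Since $S$ is symmetric, it follows that $|\log(sw)-\log w|\le\ell$ for $s\in S$.

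We have $\norm{\sqrt w}_2=2$ and $\int_{w>R}\sqrt w\le4/\sqrt R$. Splitting $\sqrt w$ into its mean and its mean zero part, we obtain from (ii)
\[ \int_{w>R}\sqrt w\cdot M^m\sqrt w\le\frac8{\sqrt R}+4\lambda^m. \]
As $M^m$ is an average of words of length $m$, one such word $g$ satisfies
\begin{equation}\label{eq:wander}
\int_{w>R}\sqrt{w\cdot gw}\le\frac8{\sqrt R}+4\lambda^m.
\end{equation}

\emph{Cutting off.} Let $\tau:\R\to[0,1]$ be $0$ on $(-\infty,L]$, be $1$ on $[2L,\infty)$, and be affine in between. Put $\chi=\tau(\log(w/gw))$. Since $g$ commutes with $S$, we have $|s\chi-\chi|\le2\ell/L$ for $s\in S$. The identity $\chi(s-1)f-(s-1)(\chi f)=(\chi-s\chi)sf$ therefore gives
\[ \norm{\chi Du-D(\chi u)}\le\frac{2q\ell}L\norm u\qquad(u\in L^1(X)^p). \]
By \eqref{eq:almost} and (i) we can write $\phi-g\phi=Du+c+\zeta$, with $\norm\zeta<\frac1{10}$ and $\norm u\le3\kappa$. Integrating shows that $\norm c\le\norm\zeta$. Where $\chi>0$ we have $|g\phi|\le gw\le\exp(-L)w$. Multiplying the equation for $\phi-g\phi$ by $\chi$, we get
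\begin{equation}\label{eq:high}
\qn{\chi\phi}\le4\exp(-L)+\frac{6q\kappa\ell}L+\frac2{10}.
\end{equation}
Where $\chi<1$ we have $w\le\exp(L)\sqrt{w\cdot gw}$. Put $\psi=(1-\chi)1_{w\le R}\,\phi$. By \eqref{eq:wander},
\begin{equation}\label{eq:middle}
\norm{(1-\chi)\phi-\psi}\le\exp(L)\Bigl(\frac8{\sqrt R}+4\lambda^m\Bigr).
\end{equation}

\emph{Averaging.} Since $|\psi|\le R$ and $N$ contains the constants, (ii) gives $\qn{M^m\psi}\le qR\lambda^m$. Also $\qn{\phi-M^m\phi}<\frac1{10}$ by \eqref{eq:almost}. Hence
\[ \qn\phi\le\tfrac1{10}+\qn{\phi-\psi}+qR\lambda^m. \]
By \eqref{eq:choice}, \eqref{eq:high} and \eqref{eq:middle}, the right-hand side is less than $\frac12$. This is a contradiction.
\end{proof}

\begin{propn}\label{p:bernoulli}
Let $G=G_1\times\dots\times G_r$, where $G_j$ is the free group on $a_j,b_j$. Take any family of finite probability spaces, and let $X_\alpha$ be their $G$-fold powers, with the shift action of $G$. Let $V_0$ be the space of uniformly bounded families $(f_\alpha)$, where $f_\alpha\in L^\infty(X_\alpha)$ has mean zero. Then $H_k(G,V_0)=0$ for $0\le k<r$.
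\end{propn}

\begin{proof}
Fix $X=X_\alpha$. The mean zero subspace of $L^2(X)$ has an orthonormal basis consisting of products of functions of finitely many coordinates, which $G$ permutes. As $G$ is torsion-free, it permutes this basis freely. So each $G_j$ acts by a multiple of its regular representation. By Kesten's theorem \cite{Ke}, the pair $a_j,b_j$ satisfies the norm bound in Lemma \ref{l:gap}(ii).

Put $\nabla_j\phi=(a_j\phi-\phi,\,b_j\phi-\phi)$. Define subspaces $N_j\subseteq L^1(X)^{2^j}$ by
\[ N_0=\R,\qquad N_j=(N_{j-1}\oplus N_{j-1})+\nabla_j\bigl(L^1(X)^{2^{j-1}}\bigr). \]
Then $N_j=\operatorname{im}D_j+\R^{2^j}$, where $D_0$ is the empty matrix and $D_j$ consists of two diagonal copies of $D_{j-1}$ followed by the columns of $\nabla_j$. The entries of $D_j$ involve only the generators of $G_1,\dots,G_j$.

We claim that $N_j$ satisfies Lemma \ref{l:gap}(i) with a constant $\kappa_j$ depending only on $j$. This is trivial for $j=0$. If it holds for $j-1$, then the lemma gives
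\begin{equation}\label{eq:below}
\operatorname{dist}(\phi,N_{j-1})\le C_j\operatorname{dist}(\nabla_j\phi,N_{j-1}\oplus N_{j-1}),
\end{equation}
with $C_j$ depending only on $j$. Let $0\ne\psi=\nabla_j\phi+\nu\in N_j$, where $\nu\in N_{j-1}\oplus N_{j-1}$. The space $N_{j-1}$ is $G_j$-invariant, so by \eqref{eq:below} we may choose $\phi$ with $\norm\phi\le2C_j\norm\psi$. Then $\norm\nu\le(1+8C_j)\norm\psi$, and we can take $\kappa_j=2C_j+(1+8C_j)\kappa_{j-1}$. This proves the claim, which implies in particular that each $N_j$ is closed.

Now let $Y_j$ be the $\ell^1$-sum over $\alpha$ of the Banach spaces $L^1(X_\alpha)^{2^j}/N_j$. The group $G_{j+1}\times\dots\times G_r$ acts on $Y_j$, and $Y_0'=V_0$. Since \eqref{eq:below} is uniform in $\alpha$, the sequence
\[ 0\to Y_{j-1}\xrightarrow{\ \nabla_j\ }Y_{j-1}\oplus Y_{j-1}\to Y_j\to0 \]
is exact, and so is its dual. The adjoint of $\nabla_j$ is $(y,y')\mapsto(a_j^{-1}-1)y+(b_j^{-1}-1)y'$. This is the two-term complex which computes the homology of the free group $G_j$. Thus $H_*(G_j,Y_{j-1}')$ is concentrated in degree $1$, where it equals $Y_j'$. The Hochschild--Serre spectral sequence gives
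\[ H_k(G_j\times\dots\times G_r,\,Y_{j-1}')\cong H_{k-1}(G_{j+1}\times\dots\times G_r,\,Y_j'), \]
where groups of negative degree are zero. Applying this $r$ times proves the proposition.
\end{proof}

\section{Proving the filling theorem}

Fix $n\geq1$, and let $G$ be the product of $n$ free groups of rank $2$. We shall treat all $t$, and all probability measures on $T_k(t)$, at once, as the coordinates of a single universal simplex. Any chain built from that simplex is a finite sum, and so it gives estimates which are uniform in the coordinates.

\subsection*{The universal simplices}
Let $\mathcal P_k$ be the set of pairs $(t,\mu)$, where $t$ is any finite tuple of positive integers and $\mu$ is a probability measure on $T_k(t)$. We abbreviate $(t,\mu)$ to $\mu$, and write $I$ for the index set of $t$. Let $X_\mu=(T_k(t),\mu)^G$.

Let $V^k$ be the space of uniformly bounded families
\[ f=(f_{\mu,x}),\qquad f_{\mu,x}\in L^\infty(X_\mu;\R)\qquad(\mu\in\mathcal P_k,\ x\in I). \]
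This is a vector lattice with strong unit $1$, on which $G$ acts. Let $\E:V^k\to V^k$ replace each function by its mean, and put $V_0^k=\ker\E$.

Applying $\partial_i$ in every coordinate gives a $G$-equivariant, measure-preserving map $\partial_i:X_\mu\to X_{\partial_i\mu}$. Define $\partial^i:V^{k-1}\to V^k$ by
\[ (\partial^if)_{\mu,x}=f_{\partial_i\mu,x}\circ\partial_i\qquad(0\le i\le k). \]
These maps commute with $G$ and with $\E$, and they satisfy the cosimplicial identities. The maps $\E$, $\partial^i$ and the elements of $G$ are all additive, positive and unital. They therefore act on the simplicial sets $T(V^k,1)$, commuting with permutations.

Let $D^k_*$ be the kernel of the idempotent chain map induced by $\E$ on $e^{(1)}\Q[T(V^k,1)]$. By Lemma \ref{l:interval}, the homology of $D^k_*$ is $V_0^k$, concentrated in degree $1$. Take a free resolution $\mathcal R_*$ of $\Q$ over $\Q G$, with $\mathcal R_0=\Q G$. Let $\mathcal K^k_*$ be the total complex of $\mathcal R_*\otimes_{\Q G}D^k_*$. Proposition \ref{p:bernoulli} gives
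\begin{equation}\label{eq:acyclic}
H_j(\mathcal K^k_*)\cong H_{j-1}(G,V_0^k)=0\qquad(j\le n).
\end{equation}
The alternating sum $\Delta=\sum_i(-1)^i\partial^i$ induces chain maps $\mathcal K^{k-1}_*\to\mathcal K^k_*$, and $\Delta\Delta=0$.

For $\omega\in X_\mu$, let $(a_1,\dots,a_k)\in T_k(t)$ be the coordinate of $\omega$ at the identity of $G$. Define a simplex $\xi^k=(\xi^k_1,\dots,\xi^k_k)\in T_k(V^k,1)$ by
\[ (\xi^k_j)_{\mu,x}(\omega)=a_j(x)/t_x. \]
By construction $\partial_i\xi^k=\partial^i\xi^{k-1}$, and the same holds for $\E\xi^k$. Hence the elements
\[ \gamma_k=1\otimes e^{(1)}\bigl([\xi^k]-[\E\xi^k]\bigr)\in\mathcal K^k_k \]
satisfy $\gamma_0=0$ and $d\gamma_k=\Delta\gamma_{k-1}$.

\begin{lemma}\label{l:models}
There are $h_k\in\mathcal K^k_{k+1}$, for $0\le k\le n$, such that $h_0=0$ and $dh_k=\gamma_k-\Delta h_{k-1}$ for $k\geq1$.
\end{lemma}

\begin{proof}
Suppose that $h_0,\dots,h_{k-1}$ have been chosen, and put $h_{-1}=0$. Then
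\[ d(\gamma_k-\Delta h_{k-1})=\Delta\gamma_{k-1}-\Delta(\gamma_{k-1}-\Delta h_{k-2})=0. \]
By \eqref{eq:acyclic}, this cycle is a boundary.
\end{proof}

\subsection*{Evaluation at a measure}
Let $\mu\in\mathcal P_k$ and $f=(f_1,\dots,f_p)\in T_p(V^k,1)$. For almost every $\omega\in X_\mu$, the vectors $\bigl(t_x(f_j)_{\mu,x}(\omega)\bigr)_{x\in I}$, where $1\le j\le p$, form a simplex $f(\mu,\omega)\in T_p(\R^I,t)$. Put
\[ \ev_\mu(f)=\int_{X_\mu}\rho\bigl(f(\mu,\omega)\bigr)\,d\omega\in C_p(t). \]
By Lemma \ref{l:round}, this defines a chain map which sends every simplex to a probability vector. It is $G$-invariant, and $\ev_\mu\partial^i=\ev_{\partial_i\mu}$. Using the augmentation $\mathcal R_*\to\Q$, we obtain a chain map $\ev_\mu:\mathcal K^k_*\to C_*(t)$ satisfying the same identity.

Since $h_n$ is a finite sum of tensors involving finitely many simplices,
\[ B:=\sup_{\mu\in\mathcal P_n}\norm{\ev_\mu h_n}<\infty. \]
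Every permutation of $\xi^n(\mu,\omega)$ is an integer simplex, and is therefore fixed by $\rho$. Hence $\ev_\mu\gamma_n=e^{(1)}\mu-\rho e^{(1)}[\bar\mu]$, where $\bar\mu\in T_n(\R^I,t)$ is the barycentre of $\mu$. Lemma \ref{l:models} now yields
\begin{equation}\label{eq:key}
d(\ev_\mu h_n)=e^{(1)}\mu-\rho e^{(1)}[\bar\mu]-\sum_{i=0}^n(-1)^i\ev_{\partial_i\mu}h_{n-1}.
\end{equation}
The last two terms are nonlinear in $\mu$, but they depend only on its barycentre and its faces.

\begin{proof}[Proof of Theorem \ref{t:fill}]
Write $z=z'+dy$ as in Lemma \ref{l:moore}. Face maps preserve total mass, so $z'$ has total mass zero. Thus $z'=c(\mu-\nu)$, where $\mu$ and $\nu$ are probability measures and $c=\norm{z'}/2$. If $c=0$ we take $\mu=\nu$. In all cases $\partial_i\mu=\partial_i\nu$ for every $i$.

We also have $\bar\mu=\bar\nu$. For $n\geq2$ this holds because each entry of an $n$-simplex is an entry of its face $\partial_0$ or of its face $\partial_n$. For $n=1$ it holds because $\beta z'=\beta z=0$.

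Subtracting the equations \eqref{eq:key} for $\mu$ and $\nu$, we see that
\[ w=e^{(1)}y+c\,(\ev_\mu h_n-\ev_\nu h_n) \]
is a filling of $e^{(1)}z$. Its norm is at most $2^n(\norm{e^{(1)}}+B)\norm z$, where $\norm{e^{(1)}}$ is the norm in $\ell^1(S_{n+1})$.
\end{proof}

\section{The remaining Hodge summands}\label{s:other}

\begin{propn}\label{p:bad}
Let $2\le i\le n$. There is no constant $K$ such that, for every finite set $J$, every boundary $z\in C_n(J)$ of weight $i$ has a filling of norm at most $K\norm z$.
\end{propn}

If $F$ has infinite rank, then every $C_*(J)$ occurs in \eqref{eq:sum}. So the proposition and the open mapping theorem show that $H_n^{(i)}(A,A)$ is non-Hausdorff. By duality so is $H^{n+1}_{(i)}(A,A')$, and this proves Theorem \ref{t:main}(c).

We first prove the proposition for $i=2$ and $n=m+1$, where $m\geq1$. For each integer $k\geq1$ we construct a boundary of norm $O(k^{m-1})$, all of whose fillings have norm at least a constant times $k^m$. Implied constants do not depend on $k$.

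\subsection*{A natural homotopy}
A map $\varphi:J'\to J$ induces, by taking inverse images, a contractive chain map $\varphi^*:C_*(J)\to C_*(J')$ which preserves weights. We work with finite sets $J$ carrying an involution $\tau$, and `natural' refers to maps commuting with the involutions. If $P$ is a finite set, we let $\tau$ act on the first factor of $J\times P$. For $\eps:P\to\{\pm1\}$, define $\varphi_\eps:J\times P\to J$ by sending $(j,v)$ to $j$ if $\eps(v)=1$, and to $\tau j$ otherwise.

Let $\Gamma=(\Z/2\Z)^2$. Call $\eps:\Gamma\to\{\pm1\}$ \emph{even} or \emph{odd} according as the product of its four values is $1$ or $-1$. Let $\Phi_0$ and $\Phi_1$ be the averages of $\varphi_\eps^*$ over the even and the odd $\eps$, respectively. Under either average, any two values of $\eps$ are independent and uniformly distributed.

\begin{lemma}\label{l:homotopy}
There are natural maps $h_p:C_p(J)\to e^{(2)}C_{p+1}(J\times\Gamma)$, with norms bounded independently of $J$, such that $dh_p+h_{p-1}d=(\Phi_1-\Phi_0)e^{(2)}$.
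\end{lemma}

\begin{proof}
Let $M_p=\{0,\dots,p\}^2$, with the involution exchanging coordinates. Let $\sigma_p$ be the $p$-simplex whose $j$th entry is $\{j\}\times\{0,\dots,p\}$. A $p$-simplex over $J$ amounts to a function $f:J\to\{0,\dots,p\}$. It equals $\psi^*\sigma_p$ for exactly one equivariant map $\psi:J\to M_p$, namely $\psi=(f,f\circ\tau)$. So any choice of $h_p\sigma_p$ determines a natural map $h_p$, and its norm is at most $\norm{h_p\sigma_p}$.

Put $h_0=h_1=0$. Inductively, for $p\geq2$, the chain $(\Phi_1-\Phi_0)e^{(2)}\sigma_p-h_{p-1}d\sigma_p$ is a cycle of weight $2$. If $p\geq3$ it is a boundary, by Lemma \ref{l:interval}. If $p=2$, write $\sigma_2=(A,B)$. The class of the cycle is then the difference between the odd and even averages of
\[ (1_A\circ\varphi_\eps)\wedge(1_B\circ\varphi_\eps)\in\Lambda^2\R^{M_2\times\Gamma}. \]
Each coordinate of this vector depends on at most two values of $\eps$, so the class is zero. In either case we take $h_p\sigma_p$ to be a filling of weight $2$.
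\end{proof}

Now let $P=\Gamma^k$, and define natural maps from $C_*(J)$ to $C_*(J\times P)$ by
\[ \Theta=\Phi_1^k-\Phi_0^k,\qquad H=\sum_{j=0}^{k-1}\Phi_1^{k-1-j}\,h\,\Phi_0^j. \]
On chains of weight $2$ we have $dH+Hd=\Theta$. In each degree $\norm\Theta\le2$ and $\norm H=O(k)$.

The map $\Phi_1^k$ is the average of $\varphi_\eps^*$ over the products $\eps=\eps_1\otimes\dots\otimes\eps_k$ of odd functions, and $\Phi_0^k$ is the corresponding average for even functions. Take Fourier transforms with respect to the uniform probability measure, and put $p_\eps=\widehat\eps^{\,2}$. This is a probability vector on the dual group $\widehat P$. On $\Gamma$, an even function is plus or minus a character, while an odd function has all its Fourier coefficients equal to $\pm\frac12$. Therefore
\begin{equation}\label{eq:entropy}
\sum p_\eps\log p_\eps=\begin{cases}0&\text{in the even case,}\\-k\log4&\text{in the odd case.}\end{cases}
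\end{equation}

\subsection*{Small boundaries with large fillings}
Let $J_m=\{\pm1\}\times\{1,2\}\times P^m$, with $\tau$ changing the sign. Take $A_0=\{(1,1)\}$ and $B_0=\{(1,2)\}$ in $J_0$, and put
\[ w_0=(A_0,B_0)-(B_0,A_0),\qquad w_m=Hw_{m-1}\in e^{(2)}C_{m+2}(J_m). \]
Then $w_0$ is a cycle of weight $2$, and $\norm{w_m}=O(k^m)$.

For $1\le l\le m$, let $\varphi_{\eps,l}:J_m\to J_{m-1}$ delete the $l$th coordinate $v\in P$ and multiply the sign by $\eps(v)$. Let $\Theta_l$ be the odd average of $\varphi_{\eps,l}^*$ minus the even average. We have $dw_m=\Theta_mw_{m-1}-Hdw_{m-1}$. By induction and the naturality of $H$,
\begin{equation}\label{eq:dw}
dw_m=\sum_{l=1}^m(-1)^{m-l}\Theta_lw_{m-1}.
\end{equation}
In particular $\norm{dw_m}=O(k^{m-1})$.

To bound fillings from below, we construct cocycles on $J_m$ with values in $\ell^1(\widehat P^m)$. For $A\subseteq J_m$ and $j=1,2$, put $x^j_A(v)=1_A(1,j,v)-1_A(-1,j,v)$, where $v\in P^m$. Define
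\[ c_0^m(A,B)=\widehat{x^1_A}\cdot\widehat{x^2_B}. \]
This is additive in each variable, so it is a $2$-cocycle. Its values have norm at most $1$, by Parseval's identity.

For $x\in\ell^1(\widehat P^m)$ and $1\le l\le m$, put
\[ (R_lx)(\eta)=x(\eta)\log\sum_{\eta':\,\eta'_l=\eta_l}|x(\eta')|, \]
with $0\log0=0$. The map $R_l$ is odd, and it satisfies
\begin{equation}\label{eq:ribe}
\sum_{j=1}^qx_j=0\quad\Longrightarrow\quad\Bigl\|\sum_{j=1}^qR_lx_j\Bigr\|\le(\log q)\sum_{j=1}^q\norm{x_j}.
\end{equation}
To see this, fix $\eta_l$. Let $\alpha_j$ be the norm of $x_j$ on the corresponding slice, and let $\alpha=\sum_j\alpha_j$. On this slice $\sum_jR_lx_j=\sum_jx_j\log(\alpha_j/\alpha)$, which has norm at most $\sum_j\alpha_j\log(\alpha/\alpha_j)\le\alpha\log q$. Summing over the slices gives \eqref{eq:ribe}.

Define $c_l^m=\delta(R_l\circ c_{l-1}^m)$ for $1\le l\le m$. By \eqref{eq:ribe} and induction, $c_l^m$ is an $(l+2)$-cocycle which is bounded independently of $k$. Let $s:\ell^1(\widehat P^m)\to\R$ be the sum of the coordinates.

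\begin{lemma}\label{l:pairing}
$\langle sc_m^m,w_m\rangle=(-k\log4)^m$ for all $m\geq0$.
\end{lemma}

\begin{proof}
For $m=0$ the pairing equals $1$. Let $m\geq1$ and fix $l$. For $x\in\ell^1(\widehat P^{m-1})$ and a vector $p$ on $\widehat P$, write $x\otimes p$ for their product with $p$ placed in position $l$. The definitions give $c_0^m\circ\varphi_{\eps,l}^*=c_0^{m-1}\otimes p_\eps$. If $p$ is a probability vector, then
\begin{align*}
R_j(x\otimes p)&=(R_{j'}x)\otimes p\qquad(j\ne l),\\
R_l(x\otimes p)&=(x\log\norm x)\otimes p+x\otimes(p\log p).
\end{align*}
Here $j'=j$ if $j<l$, and $j'=j-1$ if $j>l$. The last term is linear in $x$, so it is annihilated by $\delta$ when $x$ is a cocycle. By induction on $j$ we obtain
\[ c_j^m\circ\varphi_{\eps,l}^*=b_j\otimes p_\eps, \]
where $b_j$ is a cocycle independent of $\eps$, and $b_j=c_j^{m-1}$ if $j<l$.

Put $g=sR_mc_{m-1}^m$, so that $\delta g=sc_m^m$. If $l<m$, the formulas above show that $g\circ\varphi_{\eps,l}^*$ is independent of $\eps$. Hence $g\circ\Theta_l=0$. If $l=m$, then $g\circ\varphi_{\eps,m}^*$ is the sum of a cochain independent of $\eps$ and the cochain $(\sum p_\eps\log p_\eps)\,sc_{m-1}^{m-1}$. By \eqref{eq:entropy} and \eqref{eq:dw},
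\[ \langle sc_m^m,w_m\rangle=\langle g,dw_m\rangle=-k\log4\,\langle sc_{m-1}^{m-1},w_{m-1}\rangle.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bad}]
Let $m\geq1$. Since $sc_m^m$ is a coboundary, it takes the same value on all fillings of $dw_m$. It is bounded independently of $k$, so by Lemma \ref{l:pairing} every filling has norm at least a constant times $k^m$. As $\norm{dw_m}=O(k^{m-1})$, letting $k\to\infty$ proves the case $i=2$, $n=m+1$.

It remains to pass from $(i,n)$ to $(i+1,n+1)$. Adjoin a point $*$ to $J$, and define
\[ \iota(A_1,\dots,A_n)=\sum_{j=0}^n(-1)^j(A_1,\dots,A_j,\{*\},A_{j+1},\dots,A_n). \]
This is the shuffle product with a $1$-cycle. So it raises weights by one and satisfies $d\iota=-\iota d$. Also $\norm\iota\le n+1$. In the other direction, let $\pi(A_1,\dots,A_p)$ be $(A_2,\dots,A_p)$ if $*\in A_1$, and $0$ otherwise. Then $\pi$ is contractive, $\pi\iota$ is the identity, and $\pi d=-d\pi$. If $z$ is a boundary, then so is $\iota z$, and any filling $w$ of $\iota z$ gives a filling $-\pi w$ of $z$. Hence a uniform bound for $(i+1,n+1)$ would imply one for $(i,n)$.
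\end{proof}

\section{Applications to convolution algebras}

\subsection*{Harrison homology as a derived functor}
Call a Banach algebra \emph{free} if it is $\ell^1(F)$ for a free commutative monoid $F$. For a free algebra $P$, put $\Omega(P)=H_1(P,P)$. This is the Banach module of K\"ahler differentials, described explicitly in Theorem \ref{t:main}(a). Its dual is the space $\operatorname{Der}(P,P')$ of bounded derivations.

\begin{defn}
A \emph{free resolution} of a unital commutative Banach algebra $A$ is an augmented simplicial object $P_\bullet\to A$, with bounded unital homomorphisms as structure maps, such that each $P_j$ is free and the augmented chain complex is exact.
\end{defn}

Free resolutions always exist. Renorm $A$ so that $\norm1=1$. For contractive unital homomorphisms, the free algebra functor is left adjoint to the unit ball functor. Let $P_\bullet\to A$ be the associated cotriple resolution. Its unit balls have an extra degeneracy $s_{-1}$, which is a map of sets satisfying $\partial_0s_{-1}=\mathrm{id}$ and $\partial_{i+1}s_{-1}=s_{-1}\partial_i$ \cite[\S8.6]{We}. If $\norm z\le1$ and all faces of $z$ vanish, then $z=d(s_{-1}z-s_{-1}0)$. Exactness follows from Lemma \ref{l:moore}.

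\begin{thm}\label{t:quillen}
Let $A$ be a unital commutative Banach algebra which is isomorphic, as a Banach space, to an $L^1$-space. For every free resolution $P_\bullet\to A$ and every $n\geq0$, there are topological isomorphisms
\[ H_{n+1}^{(1)}(A,A)\cong H_n\bigl(\Omega(P_\bullet)\bigr),\qquad H^{n+1}_{(1)}(A,A')\cong H^n\bigl(\operatorname{Der}(P_\bullet,P_\bullet')\bigr). \]
\end{thm}

This covers $\ell^1(S,\omega)$ for every commutative monoid $S$ and weight $\omega$. It also covers $M(G)$ for every locally compact abelian group $G$, and the unitisations of $L^1(G)$ and of $L^1(\R_+,\omega)$.

\begin{proof}
We first check that $P_\bullet^{\ptp q}\to A^{\ptp q}$ is exact for every $q\geq1$. Projective tensor products of $L^1$-spaces are $L^1$-spaces. Moreover the functor $L^1(\nu)\ptp(\cdot)=L^1(\nu;\cdot)$ preserves exact complexes of Banach spaces. Suppose the assertion holds for $q$, and put $Y_\bullet=P_\bullet^{\ptp q}$ and $Y=A^{\ptp q}$. Then $P_\bullet\ptp Y_j\to A\ptp Y_j$ is exact for each $j$, and so is $A\ptp Y_\bullet\to A\ptp Y$. Hence the total complex of $P_\bullet\ptp Y_\bullet$ resolves $A\ptp Y$. By the Eilenberg--Zilber theorem \cite[\S8.5]{We}, so does its diagonal. This is the assertion for $q+1$.

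Now consider the double complex $e^{(1)}C_q(P_j,P_j)$, with $q\geq1$ and $j\geq0$. For fixed $q$ it resolves $e^{(1)}C_q(A,A)$, being a direct summand of the resolution just obtained. For fixed $j$ it resolves $\Omega(P_j)$, placed in degree $1$, by Theorem \ref{t:main}(a) and (b). Its total complex therefore has bounded chain maps to $e^{(1)}C_*(A,A)$ and to $\Omega(P_{*-1})$, both inducing isomorphisms on homology. This gives the first isomorphism, and taking adjoints gives the second.
\end{proof}

\subsection*{Strong semilattices of cones}
The constants $K_n$ are universal, so vanishing extends to filtered colimits of free commutative monoids. By \cite{EHS}, these include the positive cones of all dimension groups, and in particular of all lattice-ordered abelian groups.

We recall the disintegration theorem of \cite{Ch2}, in the case of semigroups. If $S=\coprod_{e\in L}S_e$ is a strong semilattice of semigroups, then the inclusion of the $\ell^1$-sum of the complexes $C_*(\ell^1(S_e),\ell^1(S_e))$ into $C_*(\ell^1(S),\ell^1(S))$ induces isomorphisms on homology.

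\begin{propn}
Let $S$ be a strong semilattice of monoids, each of which is a filtered colimit of free commutative monoids, and let $A=\ell^1(S)$. Then $H_1(A,A)$ is Hausdorff, and $H_n^{(1)}(A,A)=0$ and $H^n_{(1)}(A,A')=0$ for all $n\geq2$.
\end{propn}

\begin{proof}
The inclusion above preserves weights. So it suffices to show that, over each constituent monoid, the boundaries of degree $1$ and the weight $1$ cycles of degree $n\geq2$ have fillings with a bound depending only on the degree.

Let $z$ be a finitely supported chain which is either such a cycle, or the boundary of a finitely supported $2$-chain. It lifts, without increase of norm, to a chain over one of the free monoids in the colimit. At a later stage of the colimit, the lift becomes a cycle or a boundary, respectively. Apply Theorem \ref{t:fill} there, push the filling forward, and apply $e^{(1)}$. We obtain a finitely supported filling of $z$, of weight $1$, with the required bound.

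The same bound, doubled, then holds for norm limits of such chains, as we see by writing a limit as an absolutely convergent series. These limits include all boundaries of degree $1$. Finally, let $z$ be any weight $1$ cycle of degree $n\geq2$, and choose finitely supported chains $z_j\to z$ of weight $1$. Then $dz_j\to0$, so $dz_j$ has a finitely supported filling $y_j$ of weight $1$ with $y_j\to0$. Thus $z$ is the limit of the finitely supported cycles $z_j-y_j$.
\end{proof}

\end{document}
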